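\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dx}{\,{\rm d}x}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$~\textsc{Step #1.} \textit{#2.}}

\begin{document}
\title{\bf Extinction profiles\\ of the Total Variation Flow\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
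\noindent We study the Total Variation Flow $u_t=\div(Du/|Du|)$ near its extinction time $T$, in $\R^n$ and in bounded domains. In every dimension, for generic bounded nonnegative data, $u(t)/(T-t)$ converges to a single profile, which is a multiple of the characteristic function of a calibrable set. We identify this set and obtain a sharp generic rate. For every $n\ge2$ we also construct an integrable datum whose solution has a continuum of extinction profiles.
\end{abstract}

\section{Introduction}

The Total Variation Flow (TVF)
\begin{equation}\label{TVF}
\partial_t u=\div\Big(\frac{Du}{|Du|}\Big)
\end{equation}
is the gradient flow of the total variation in $L^2$. Its bounded, compactly supported solutions vanish at a finite time $T$. The aim of this paper is to determine, in any space dimension $n$, the shape they take just before that time.

We begin by recalling the problem. The limit points of $u(t)/(T-t)$ as $t\uparrow T$ are called \emph{extinction profiles}. Andreu, Caselles, D\'iaz and Maz\'on \cite{ACDM} proved convergence, along some sequence of times, to a nontrivial solution of
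\begin{equation}\label{eig}
-\div\Big(\frac{DW}{|DW|}\Big)=W .
\end{equation}
Two questions remain: is the profile unique, and which solutions of \eqref{eig} are actually observed? For $n=1$ both were answered by Bonforte and Figalli \cite{BF}. For nonnegative compactly supported $BV$ data the limit is $\frac{2}{b-a}\chi_{[a,b]}$, where $[a,b]$ is the smallest interval containing the support of the datum, and no rate of convergence is valid for all data. Their proof uses the explicit evolution of step functions, and the fact that \eqref{eig} has no nonnegative compactly supported solutions of any other form. Neither is available for $n\ge2$, where facets bend and \eqref{eig} has infinite-dimensional families of solutions.

We prove that the one-dimensional picture holds \emph{generically in every dimension}. Consider for instance the Dirichlet problem in an arbitrary bounded open set, and fix any bounded $u_0\ge0$. Then, for all but countably many $c>0$, the solution starting from $u_0+c$ satisfies
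\begin{equation}\label{main}
\frac{u(t)}{T-t}\;\xrightarrow[t\uparrow T]{}\;\frac{P(K)}{|K|}\,\chi_K\,,\qquad K=\bigcap_{0<t<T}\{u(t)>0\},
\end{equation}
where $P$ is the perimeter. For almost every $c$ the error in $L^2(K)$ is $O(\sqrt{T-t})$. The same holds for the Cauchy problem. The key point is an exact identity: the flow commutes with truncation at any level whose superlevel set is initially outward minimizing. This turns the extinction of a whole family of solutions into the behaviour of one solution near its maximum, at times which are not singular.

We also prove that for $n\ge2$ \emph{the profile need not be unique}. There is a compactly supported datum in $L^1$ whose rescaled solution oscillates forever along an arc of bounded nonnegative solutions of \eqref{eig}. Our construction controls neither the sign of this datum nor any norm stronger than $L^1$, and we do not decide whether a bounded non-generic datum can behave in this way.

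The general theory of the TVF is presented in \cite{ABCM,ACM,BCN} and surveyed in \cite{GKL}; its use in image processing originates from \cite{ROF}. Solutions of \eqref{eig} in the plane are studied in \cite{BCN,BCN2}. Extinction profiles of abstract homogeneous gradient flows are treated in \cite{BB,BBCN}, and are used in \cite{BBT} to compute nonlinear eigenfunctions. To our knowledge, the published results for \eqref{TVF} with $n\ge2$ give convergence only along subsequences, except for special data such as those in \cite{ACC,BCN,BCN2} or under additional hypotheses on the flow \cite{BB,BBCN}, and no example of non-uniqueness appears in them. Discarding few members of an ordered family is a familiar strategy in monotone dynamics \cite{Hi} and in free boundary problems \cite{FRS}. Nonconvergent orbits of semilinear heat equations were constructed, by a different method, in \cite{PR}.

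\medskip
\noindent\textbf{Plan of the paper.}

\noindent$\bullet$ Section \ref{sec.gen} deals with bounded nonnegative data. After fixing the setting, we prove the truncation identity in Subsection \ref{sec.trunc} and study the maximum of a solution in Subsection \ref{sec.max}. The main result, Theorem \ref{thm.main} with Corollary \ref{cor.gen}, follows in Subsection \ref{sec.asym}. The rate is proved in Subsection \ref{sec.rate}.

\noindent$\bullet$ Section \ref{sec.non} is devoted to non-uniqueness. In Subsection \ref{sec.spikes} we show that a source term with small variation in time can be reproduced by a small $L^1$ perturbation of the initial datum. In Subsection \ref{sec.resc} we use such sources to move the rescaled solution along a family of stationary states. The counterexample is Theorem \ref{thm.non}.

\section{The Total Variation Flow in $n$ dimensions}\label{sec.gen}

In this section $n\ge1$, and $\Omega$ is either $\R^n$ or a bounded open subset of $\R^n$.

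\subsection{Notations and basic facts about BV functions}

Functions on $\Omega$ are extended by zero, and sets are identified up to null sets. We write $\|\cdot\|_r$ for the $L^r$ norm and $\la\cdot,\cdot\ra$ for the $L^2$ product. For $u\in L^2(\Omega)$ we set $J(u)=|Du|(\R^n)\in[0,\infty]$, and $P(E)=J(\chi_E)$. We refer to \cite{AFP} for the coarea formula and the other standard properties of $J$ and $P$.

Since $J$ is convex and one-homogeneous, its subdifferential in $L^2(\Omega)$ is described by the closed convex set
\[
\cD=\big\{q\in L^2(\Omega):\ \la q,\varphi\ra\le J(\varphi)\ \text{ for all }\varphi\in L^2(\Omega)\big\}.
\]
Namely, $q\in\partial J(u)$ if and only if $q\in\cD$ and $\la q,u\ra=J(u)$. The inequality $J(u_1\wedge u_2)+J(u_1\vee u_2)\le J(u_1)+J(u_2)$ gives
\begin{equation}\label{Tmon}
\la q_1-q_2,(u_1-u_2)_+\ra\ge0\qquad\text{whenever } q_i\in\partial J(u_i).
\end{equation}

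\begin{lemma}[Level sets]\label{lem.level}
Let $u\ge0$ and $q\in\partial J(u)$. Then $\int_E q=P(E)$ for $E=\{u>a\}$ and for $E=\{u\ge a\}$, for every $a>0$. Moreover $q\in\partial J(\Phi(u))$ for every nondecreasing Lipschitz function $\Phi$ with $\Phi(0)=0$.
\end{lemma}
\begin{proof}
Set $E_a=\{u>a\}$. The function $a\mapsto P(E_a)-\int_{E_a}q$ is nonnegative. By the coarea formula its integral over $(0,\infty)$ is $J(u)-\la q,u\ra=0$, so it vanishes for a.e.\ $a$. The sets in the statement are monotone limits of such good level sets, and the first claim follows from the lower semicontinuity of $P$. Finally, $J(\Phi(u))\le\int_0^\infty\Phi'(a)P(E_a)\,{\rm d}a=\la q,\Phi(u)\ra$.
\end{proof}

A set $K\subseteq\Omega$ of finite positive measure and finite perimeter is \emph{calibrable} if
\[
\lambda_K\chi_K\in\cD,\qquad\text{where }\lambda_K:=P(K)/|K| .
\]
Equivalently, $\lambda_K\chi_K$ solves \eqref{eig}, in the sense that $W\in\partial J(W)$. In particular, $K$ minimizes the ratio between perimeter and volume among its subsets.

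A set $E\subseteq\Omega$ is \emph{outward minimizing} if $P(F\cap E)\le P(F)$ for every $F\subseteq\Omega$ of finite measure. The set $\Omega$ itself has this property, whatever its regularity, and so does its intersection with any convex set.

\subsection{The setting}

The solution of the TVF with datum $u_0\in L^2(\Omega)$ is the solution $u(t)=S_tu_0$ of $\partial_tu+\partial J(u)\ni0$. This is the Cauchy problem if $\Omega=\R^n$, and the homogeneous Dirichlet problem otherwise. We use the following known facts.

\smallskip
\noindent(S1) \cite[Theorems 3.1 and 3.2]{Br}. The map $u$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, with values in $L^2$. For every $t>0$ the right derivative $p(t):=-\partial_t^+u(t)$ exists and is the element of least norm in $\partial J(u(t))$. The map $p$ is right-continuous, $\|p(t)\|_2$ is nonincreasing, and $J(u(t))-J(u(t'))=\int_t^{t'}\|p\|_2^2$ for $0<t<t'$.

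\noindent(S2) \cite{BC2,ACM}. If $u_0\le v_0+c$ with $c\ge0$ constant, then $S_tu_0\le S_tv_0+c$. The semigroup is contractive in every $L^r$, $1\le r\le\infty$. In particular it has a unique continuous extension to $L^1(\Omega)$.

\noindent(S3) \cite{BC}. The scaling $S_t(\lambda u_0)=\lambda S_{t/\lambda}u_0$ and (S2) imply $\|p(t)\|_\infty\le2\|u_0\|_\infty/t$. They also imply that $u(t)/t$ is pointwise nonincreasing in $t$ when $u_0\ge0$. In this case the sets $\{u(t)>0\}$ are nonincreasing for $t>0$.

\noindent(S4) \cite{ACDM,BCN}. If $|u_0|\le A$ and $u_0$ vanishes outside a ball of radius $R$, then $|u(t)|\le(A-nt/R)_+$ and $u(t)$ vanishes outside the same ball. In particular the extinction time $T=\inf\{t:u(t)=0\}$ is finite.

\subsection{The dynamics of truncated data}\label{sec.trunc}

\begin{lemma}[Confinement]\label{lem.conf}
If $E$ is outward minimizing and $v_0\in L^2(\Omega)$ vanishes outside $E$, then so does $v(t)=S_tv_0$ for all $t>0$.
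\end{lemma}
\begin{proof}
By the coarea formula, $J(\chi_Ev)\le J(v)$. Hence, with $q=-\partial_tv\in\partial J(v)$,
\[
\frac12\frac{\rm d}{{\rm d}t}\|v-\chi_Ev\|_2^2=\la q,\chi_Ev-v\ra\le J(\chi_Ev)-J(v)\le0 .\qedhere
\]
\end{proof}

As a consequence, a solution of the Dirichlet problem in a convex set, extended by zero, also solves the Cauchy problem.

The TVF does not commute with truncations in general. For example, if $u_0=\chi_E$ and $E$ is the union of two disjoint intervals, the gap between them is filled at a speed which does not depend on their height. The next theorem shows that this initial expansion of the support is the only obstruction.

\begin{theorem}[Truncation identity]\label{thm.trunc}
Let $u_0\in L^2(\Omega)$ be nonnegative, let $c>0$, and assume that $E=\{u_0>c\}$ is outward minimizing. Then
\[
S_t\big((u_0-c)_+\big)=\big(S_tu_0-c\big)_+\qquad\text{for all }t\ge0 .
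\]
\end{theorem}
\begin{proof}
Let $u(t)=S_tu_0$, $v_0=(u_0-c)_+$ and $v(t)=S_tv_0\ge0$. Write $p=-\partial_tu$ and $q=-\partial_tv$. By (S2),
\begin{equation}\label{upper}
u(t)\le v(t)+c .
\end{equation}
For the opposite bound we lift $v$ on its support. Let $\beta:[0,\infty)\to[0,c]$ be Lipschitz and nondecreasing, with $\beta(0)=0$, and set
\[
\underline u(t)=v(t)+\beta\big(v(t)/t\big),\qquad t>0 .
\]
This map is locally Lipschitz in time with values in $L^2$. By Lemma \ref{lem.level}, $q(t)\in\partial J(\underline u(t))$. By (S3) the second summand is nonincreasing in time, so that $\partial_t\underline u\le-q$. Hence \eqref{Tmon} gives
\[
\frac12\frac{\rm d}{{\rm d}t}\|(\underline u-u)_+\|_2^2\le\la p-q,(\underline u-u)_+\ra\le0 .
\]
By Lemma \ref{lem.conf} we have $\underline u(t)\le v(t)+c\chi_E$. As $t\downarrow0$ the right-hand side converges in $L^2$ to $v_0+c\chi_E\le u_0$. Therefore $\underline u(t)\le u(t)$ for all $t>0$.

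Letting $\beta\uparrow c\chi_{(0,\infty)}$ we find $u(t)\ge v(t)+c$ on $\{v(t)>0\}$. Together with \eqref{upper}, this gives $u(t)=v(t)+c$ where $v(t)>0$, and $u(t)\le c$ where $v(t)=0$.
\end{proof}

\subsection{Behaviour near the maximum}\label{sec.max}

Let $u_0\ge0$ be bounded with bounded support, let $u(t)=S_tu_0$, and define
\[
M(t)=\|u(t)\|_\infty,\qquad K_t=\{u(t)=M(t)\}.
\]
By (S1)--(S4), $M$ is nonincreasing and locally Lipschitz on $(0,\infty)$, $M(0^+)=\|u_0\|_\infty$, and $M(t)=0$ for $t$ large.

\begin{proposition}[Speed of the top facet]\label{prop.max}
For every $T>0$ with $M(T)>0$ we have $|K_T|>0$. For all but countably many such $T$, the map $p$ is continuous at $T$ with values in $L^2$, and
\begin{equation}\label{speed}
p(T)=\frac{P(K_T)}{|K_T|}\qquad\text{a.e.\ in }K_T .
\end{equation}
\end{proposition}
\begin{proof}
\step{1}{The top facet} Let $0<a<M(T)$ and $E=\{u(T)>a\}$. Lemma \ref{lem.level} and the isoperimetric inequality give
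\[
c_n|E|^{1-1/n}\le P(E)\le\|p(T)\|_\infty|E| ,
\]
with $c_n>0$. So $|E|$ is bounded below independently of $a$, and letting $a\uparrow M(T)$ we get $|K_T|>0$. By the same lemma,
\begin{equation}\label{flux}
\int_{K_T}p(T)\dx=P(K_T).
\end{equation}

\step{2}{Continuity of $p$} The monotone function $\|p(t)\|_2$ is continuous outside a countable set. Let $T$ be a continuity point. Any weak limit of $p(t)$ as $t\to T$ belongs to $\partial J(u(T))$ and has norm at most $\|p(T)\|_2$. By minimality it equals $p(T)$. Since the norms converge, $p(t)\to p(T)$ strongly. In particular
\[
D_h:=\frac{u(T)-u(T+h)}{h}\longrightarrow p(T)\quad\text{in }L^2,\quad\text{as $h\to0$ from either side.}
\]

\step{3}{A non-constant speed forces a corner of $M$} Let $T$ be as in Step 2, and set $m(h)=(M(T)-M(T+h))/h$. On $K_T$ we have $u(T)-u(T+h)\ge M(T)-M(T+h)$. Thus $D_h\ge m(h)$ on $K_T$ for $h>0$, and $D_h\le m(h)$ on $K_T$ for $h<0$. It follows that
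\[
\limsup_{h\downarrow0}m(h)\le p(T)\le\liminf_{h\uparrow0}m(h)\qquad\text{a.e.\ in }K_T .
\]
If $p(T)$ is not constant on $K_T$, some rational number $\rho$ lies strictly between these two bounds. Then $M(T)-M(T+h)<\rho h$ for all small $h\ne0$. In other words, $T$ is a strict local minimum point of $t\mapsto M(t)+\rho t$.

A function on an interval has at most countably many strict local minimum points, and there are countably many $\rho$. Hence, outside a countable set of times, $p(T)$ is constant on $K_T$. Its value is given by \eqref{flux}.
\end{proof}

\subsection{Asymptotics of the TVF}\label{sec.asym}

\begin{theorem}[Generic extinction profile]\label{thm.main}
Let $n\ge1$, and let $u_0\ge0$ be bounded with bounded support in $\Omega$. There is a countable set $\mathcal N$ with the following property. Let $c\in(0,\|u_0\|_\infty)\setminus\mathcal N$ be such that $\{u_0>c\}$ is outward minimizing. Let $v$ be the solution with datum $(u_0-c)_+$, let $T$ be its extinction time, and set
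\[
K=\bigcap_{0<t<T}\{v(t)>0\}.
\]
Then $K$ has positive measure, it is calibrable, and
\begin{equation}\label{conv}
\Big\|\frac{v(t)}{T-t}-\frac{P(K)}{|K|}\,\chi_K\Big\|_r\xrightarrow[t\uparrow T]{}0\qquad\text{for every }1\le r<\infty .
\end{equation}
\end{theorem}
\begin{proof}
Let $u(t)=S_tu_0$, and let $\mathcal N$ be the image under $M$ of the exceptional times of Proposition \ref{prop.max}.

\step{1}{The extinction time} By Theorem \ref{thm.trunc}, $v=(u-c)_+$. Hence $T$ is the first time at which $M=c$. In particular $T>0$, and $T$ is not exceptional for $u$. Put $\lambda=P(K_T)/|K_T|>0$ and
\begin{equation}\label{D}
D(t)=\frac{u(t)-u(T)}{T-t}=\frac1{T-t}\int_t^Tp .
\end{equation}
Then $D(t)\to p(T)$ in $L^2$. By (S3) there is $L$ such that $\|D(t)\|_\infty\le L$ for $T/2\le t<T$.

\step{2}{Convergence} We can write
\begin{equation}\label{vD}
\frac{v(t)}{T-t}=\Big(D(t)-\frac{c-u(T)}{T-t}\Big)_+,\qquad\text{where } c-u(T)\ge0 .
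\end{equation}
On $K_T=\{u(T)=c\}$ this equals $D(t)_+$, which converges to $\lambda$ in $L^2(K_T)$ by \eqref{speed}. Outside $K_T$ it vanishes wherever $c-u(T)>L(T-t)$, so it tends to zero a.e. The functions in \eqref{vD} are bounded by $L$ and supported in a fixed ball. Hence they converge to $\lambda\chi_{K_T}$ in every $L^r$ with $r<\infty$.

\step{3}{Identification of the set} The sets $\{v(t)>0\}$ are nonincreasing, and $v(t)/(T-t)\to\lambda>0$ in measure on $K_T$. Hence $K_T\subseteq K$. Conversely, on $K$ we have $u(t)>c$ for all $0<t<T$, so $u(T)\ge c$ there. Thus $K=K_T$.

Finally, $v(t)/(T-t)$ is the average over $(t,T)$ of $-\partial_tv$, so it belongs to the closed convex set $\cD$. Hence $\lambda\chi_K\in\cD$, that is, $K$ is calibrable.
\end{proof}

The hypothesis on the level set can always be met by adding a constant.

\begin{corollary}[Generic data]\label{cor.gen}
Let $n\ge1$.

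\noindent{\rm(i)} Let $\Omega$ be any bounded open set, and let $u_0\in L^\infty(\Omega)$ be nonnegative. For all but countably many $c>0$, the solution of the Dirichlet problem with datum $u_0+c$ satisfies the conclusions of Theorem \ref{thm.main}.

\noindent{\rm(ii)} Let $u_0\in L^\infty(\R^n)$ be nonnegative and supported in a ball $B$. The same is true for the Cauchy problem with datum $u_0+c\chi_B$.

\noindent{\rm(iii)} The data satisfying these conclusions for the Cauchy problem are uniformly dense among the nonnegative functions in $C_c(\R^n)$.

\noindent{\rm(iv)} Let $\Omega$ be bounded. In the cone of nonnegative functions of $C(\overline\Omega)$, the data for which $u(t)/(T-t)$ converges in $L^2$ to $\lambda_K\chi_K$, for some calibrable $K$, form a residual set.
\end{corollary}
\begin{proof}
(i) For $k\in\mathbb N$, apply Theorem \ref{thm.main} to $u_0+k$ at the levels $k-c$, with $0<c<k$. The corresponding superlevel set is $\Omega$. Then take the union of the exceptional sets over $k$.

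(ii) Argue in the same way with $u_0+k\chi_B$.

(iii) Let $\zeta\in C_c(\R^n)$ be radial and nonincreasing, with $\zeta=1$ on a ball centred at the origin that contains the support of $u_0$. For $0<c<\e$ the set $\{u_0+\e\zeta>c\}$ is a ball, and $\|(u_0+\e\zeta-c)_+-u_0\|_\infty\le\e$.

(iv) By (S2) and (S4), $T$ is a Lipschitz function of $u_0\in C(\overline\Omega)$. Hence, for fixed $\alpha\in(0,1)$, the map $u_0\mapsto u(\alpha T)/(T-\alpha T)\in L^2$ is continuous away from $u_0=0$. The functions $\lambda_K\chi_K$ with $K$ calibrable, together with $0$, form a closed subset of $L^2$. So the set of bad data is Borel. By (i), its intersection with the open set $\{\min u_0>0\}$ meets each line parallel to the constants in a countable set. By the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Ke}, this intersection is meagre. Since $\{\min u_0>0\}$ is dense in the cone, the claim follows.
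\end{proof}

\noindent\textbf{Remarks.} (i) The set $K$ plays the role of the extended support of \cite{BF}, with which it coincides for the Cauchy problem in one dimension. For the Cauchy problem in the plane, the classification of \cite{BCN} shows that $K$ is a finite union of convex $C^{1,1}$ sets, all with the same ratio between perimeter and area.

\noindent(ii) Every bounded calibrable set $K$ occurs: take $u_0=\chi_K$ and any $c\in(0,1)$.

\noindent(iii) For $n\ge2$ exceptional levels do exist. If $W_0$ is the stationary solution \eqref{W} below, the datum $W_0+\chi_{B_2}$ truncated at $c=1$ produces the solution $(1-t)_+W_0$. Its profile takes a continuum of values.

\subsection{Rates of convergence}\label{sec.rate}

By \cite{BF}, no rate of convergence in relative error holds for all data, even for $n=1$. There is, however, a generic one.

\begin{theorem}[Generic rate]\label{thm.rate}
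In Theorem \ref{thm.main}, enlarge $\mathcal N$ to a suitable Lebesgue null set. Then, for every remaining admissible $c$, there is a constant $C$, depending on $u_0$ and $c$, such that
\[
\Big\|\frac{v(t)}{\lambda_K(T-t)}-1\Big\|_{L^2(K)}\le C\sqrt{T-t}\qquad\text{for $t<T$ close to $T$.}
\]
In particular this holds for almost every $c>0$ in Corollary \ref{cor.gen}\,{\rm(i)} and {\rm(ii)}.
\end{theorem}
\begin{proof}
The monotone function $\|p(t)\|_2^2$ is differentiable almost everywhere, and the locally Lipschitz function $M$ maps null sets to null sets. So we may assume that
\[
\|p(t)\|_2^2-\|p(T)\|_2^2\le C(T-t)\qquad\text{for $t<T$ close to $T$.}
\]
Let $D$ be as in \eqref{D}, and let $\mu(t)$ be the average of $\|p\|_2^2$ over $(t,T)$. Then $\mu(t)\ge\|p(T)\|_2^2$. By Jensen's inequality, (S1) and the inclusion $p(t)\in\partial J(u(t))$,
\[
\|D(t)\|_2^2\le\mu(t)=\frac{J(u(t))-J(u(T))}{T-t}\le\la p(t),D(t)\ra .
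\]
Therefore
\[
\|p(t)-D(t)\|_2^2\le\|p(t)\|_2^2-\mu(t)\le C(T-t).
\]
Since $D'=(D-p)/(T-t)$, we get $\|D'(t)\|_2\le C(T-t)^{-1/2}$. Integrating up to $T$ gives $\|D(t)-p(T)\|_2\le C\sqrt{T-t}$. On $K$ we have $v(t)/(T-t)=D(t)_+$ and $p(T)=\lambda_K$, and the estimate follows.
\end{proof}

\noindent\textbf{Remark.} The exponent cannot be improved in general. Let $n=1$, $u_0=(1-|x|)_+$, $c\in(0,1)$ and $a=1-c$. Then $K=(-a,a)$, $\lambda_K=1/a$, and $v(t,x)=\min\{(a-|x|)_+,h(t)\}$ for a function $h$, see \cite{BF}. So $v(t)\le\lambda_K(T-t)/2$ on a subset of $K$ of measure $(T-t)/a$, for $t$ close to $T$.

\section{Solutions with a continuum of extinction profiles}\label{sec.non}

From now on $n\ge2$ and $\Omega=B_3$, where $B_r$ is the ball of radius $r$ centred at the origin.

By dilation and mollification, every $\varphi\in L^2(\Omega)$ is an $L^2$ limit of functions $\varphi_k\in C_c^\infty(\Omega)$ with $J(\varphi_k)\le J(\varphi)$. Together with the Hahn--Banach theorem, this gives
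\begin{equation}\label{dual}
\cD=\big\{-\div z:\ z\in L^\infty(\Omega;\R^n),\ |z|\le1,\ \div z\in L^2(\Omega)\big\}.
\end{equation}

\subsection{The TVF with a source}\label{sec.spikes}

We use the auxiliary equation
\begin{equation}\label{forced}
\partial_tv+\partial J(v)\ni f\qquad\text{on }(0,\tau),
\end{equation}
always with $f\in L^2(0,\tau;L^2)$, $v(0)\in L^2$ and $J(v(0))<\infty$. By \cite[Lemma 3.1 and Theorem 3.6]{Br}, it has a unique solution $v\in W^{1,2}(0,\tau;L^2)$, the function $J(v(t))$ is continuous on $[0,\tau]$, and two solutions satisfy
\begin{equation}\label{contr}
\|v_1(t)-v_2(t)\|_2\le\|v_1(0)-v_2(0)\|_2+\int_0^t\|f_1-f_2\|_2 .
\end{equation}
The next lemma is an a posteriori estimate of a standard kind, compare \cite{NSV}.

\begin{lemma}[Approximate solutions]\label{lem.app}
Let $v$ solve \eqref{forced}. Let $U\in W^{1,2}(0,\tau;L^2)$ and $q\in L^2(0,\tau;L^2)$, with $q(t)\in\cD$ for a.e.\ $t$, and set
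\[
\mathcal R=\int_0^\tau\|\partial_tU+q-f\|_2\dt,\qquad\mathcal G=\int_0^\tau\big(J(U)-\la q,U\ra\big)\dt .
\]
Then
\[
\sup_{[0,\tau]}\|v-U\|_2\le2\mathcal R+\big(\|v(0)-U(0)\|_2^2+2\mathcal G\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $p=f-\partial_tv\in\partial J(v)$. We have $\la q,v\ra\le J(v)=\la p,v\ra$ and $\la p,U\ra\le J(U)$. Hence
\[
\frac12\frac{\rm d}{{\rm d}t}\|v-U\|_2^2\le J(U)-\la q,U\ra+\|\partial_tU+q-f\|_2\,\|v-U\|_2 .
\]
Thus $d=\sup\|v-U\|_2$ satisfies $d^2\le\|v(0)-U(0)\|_2^2+2\mathcal G+2\mathcal Rd$.
\end{proof}

A tall spike over a ball of radius $\delta$ descends with speed $n/\delta$. While it lasts, it transfers mass to its surroundings at a rate equal to the perimeter of the ball. For $n\ge2$ this rate is small, so a cloud of spikes can imitate a distributed source. The effect is analogous to the one found by Cioranescu and Murat \cite{CM} in perforated domains.

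\begin{lemma}[Spikes]\label{lem.spikes}
Let $0<\tau'\le\tau$, $\phi\in C_c(\Omega)$ and $h\in L^2(0,\tau;L^2)$. Let $v$ solve \eqref{forced} with source $h+\phi\,\chi_{(0,\tau')}(t)$. For every $\e>0$ there is a finite linear combination $\sigma$ of characteristic functions of balls in $\Omega$, with $\|\sigma\|_1\le\|\phi\|_1$, such that the solution $\hat v$ with source $h$ and datum $v(0)+\tau'\sigma$ satisfies
\[
\|\hat v(t)-v(t)-(\tau'-t)_+\sigma\|_2\le\e\qquad\text{for all }t\in[0,\tau].
\]
\end{lemma}
\begin{proof}
By \eqref{contr} we may assume $\tau'=\tau$. It suffices to obtain a bound that tends to zero with $\e$.

\step{1}{Smooth approximation} We claim that there are a number $\eta\in(0,1/3)$, a continuous piecewise affine map $t\mapsto V(t)\in C_c^\infty(\Omega)$, and a piecewise constant map $t\mapsto z(t)\in C^\infty(\overline\Omega;\R^n)$ with $|z|\le1-3\eta$, such that
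\begin{equation}\label{smooth}
\begin{gathered}
\sup_t\|V-v\|_2\le\e,\qquad\int_0^\tau\|\partial_tV-\div z-h-\phi\|_2\dt\le\e,\\
\int_0^\tau\!\!\int_\Omega\big(|\nabla V|-z\cdot\nabla V\big)\dx\dt\le\e .
\end{gathered}
\end{equation}
Let $p=h+\phi-\partial_tv$ and take a partition $\{t_i\}$ of $[0,\tau]$. Let $\bar v$ be the piecewise affine interpolant of $v$, and let $\bar p$, $\bar h$ be the averages of $p$, $h$ on the intervals of the partition. Then $\bar p(t)\in\cD$ and $\partial_t\bar v+\bar p=\bar h+\phi$.

As the mesh tends to zero, $\bar v\to v$ uniformly in time, while $\bar h\to h$ and $\bar p\to p$ in $L^2(0,\tau;L^2)$. Hence $\int\la\bar p,\bar v\ra\to\int J(v)$. Also, the piecewise affine interpolant of the numbers $J(v(t_i))$ converges uniformly to $J(v(t))$.

Fix a fine partition. Replace each $v(t_i)$ by a nearby function $V(t_i)\in C_c^\infty(\Omega)$ with $J(V(t_i))\le J(v(t_i))$, and interpolate. By convexity, $J(V(t))$ is at most the interpolant of the numbers $J(v(t_i))$. On each interval write $\bar p=-\div\bar z$ as in \eqref{dual}, and obtain $z$ from $\bar z$ by dilation, mollification and multiplication by $1-3\eta$. Then $-\div z$ is as close to $\bar p$ in $L^2$ as we wish, and \eqref{smooth} follows.

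\step{2}{The spikes} For $\ell>0$, choose finitely many disjoint closed balls $B_{\ell_j}(x_j)\subset\Omega$, with $\ell_j\le\ell$, that cover $\Omega$ up to a set of measure at most $\ell$. Let $a_j$ be the mean of $\phi$ on the $j$-th ball, and discard the balls with $a_j=0$. Then $\phi_\ell:=\sum_ja_j\chi_{B_{\ell_j}(x_j)}\to\phi$ in $L^2$ as $\ell\to0$. Define $\delta_j\in(0,\ell_j)$ by
\[
n\delta_j^{n-1}=|a_j|\,(\ell_j^n-\delta_j^n).
\]
Then $(\delta_j/\ell_j)^{n-1}\le\|\phi\|_\infty\ell$. Since $n\ge2$, we get $\max_j\delta_j/\ell_j\to0$ as $\ell\to0$. Set
\[
\sigma=\sum_j\sign(a_j)\,\frac n{\delta_j}\,\chi_{B_{\delta_j}(x_j)},\qquad N=\bigcup_jB_{\delta_j}(x_j).
\]
We have $\|\sigma\|_1\le\sum_j|a_j||B_{\ell_j}|\le\|\phi\|_1$ and $J(\sigma)=\|\sigma\|_2^2$.

Writing $\xi=x-x_j$ in the $j$-th ball, define
\[
Z(x)=\begin{cases}
-\sign(a_j)\,\xi/\delta_j&\text{if }|\xi|\le\delta_j,\\[1mm]
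-\dfrac{a_j}n\Big(\dfrac{\ell_j^n}{|\xi|^n}-1\Big)\xi&\text{if }\delta_j\le|\xi|\le\ell_j,
\end{cases}
\]
and $Z=0$ outside these balls. By the choice of $\delta_j$, the field $Z$ is continuous and Lipschitz, and
\begin{equation}\label{Z}
\div Z=-\sigma+\phi_\ell\,\chi_{\Omega\setminus N},\qquad|Z|\le\min\big\{1,(\delta_j/|\xi|)^{n-1}\big\}\ \text{ in the $j$-th ball}.
\end{equation}
In particular $\|Z\|_1\le C\sum_j\delta_j^{n-1}\ell_j\le C\ell\,\|\phi\|_1$, with $C$ depending only on $n$.

\step{3}{Removing $z$ near the spikes} Let $R=\eta^{-1/(n-1)}>1$. Choose a smooth $\psi:[0,\infty)\to[0,1]$ with $\psi=0$ on $[0,R]$, $\psi=1$ on some half-line $[R',\infty)$, and $0\le\rho\psi'(\rho)\le\eta$. For $\ell$ small we have $R'\delta_j<\ell_j$ for all $j$. In the $j$-th ball put $\rho=|\xi|/\delta_j$ and
\[
A(x)=\psi(\rho)\,I+\frac{\rho\psi'(\rho)}{n-1}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big),
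\]
and set $A=I$ elsewhere. This symmetric matrix field is smooth, has operator norm at most $1+\eta$, and equals $I$ outside a set whose measure tends to zero with $\ell$.

Its rows are divergence free, because the two summands have divergence $\pm\psi'(\rho)\,\xi/(\delta_j|\xi|)$. Hence $\div(Az)=A:Dz$, and this converges to $\div z$ in $L^2$ as $\ell\to0$.

Let $z_\ell=Az+Z$. Where $\rho\le R$ we have $z_\ell=Z$. Elsewhere $|z_\ell|\le(1+\eta)(1-3\eta)+\eta\le1$. So $|z_\ell|\le1$ everywhere, and $q:=-\div z_\ell$ belongs to $\cD$. Moreover $q=\sigma$ on $N$, and $z_\ell\to z$ in $L^1$.

\step{4}{Conclusion} Let $U=V+(\tau-t)\sigma$. By \eqref{Z},
\[
\partial_tU+q-h=\partial_tV-A:Dz-\phi_\ell\chi_{\Omega\setminus N}-h\;\xrightarrow[\ell\to0]{}\;\partial_tV-\div z-\phi-h
\]
in $L^1(0,\tau;L^2)$. Since $\la q,\sigma\ra=\|\sigma\|_2^2=J(\sigma)$, the subadditivity of $J$ gives
\[
J(U)-\la q,U\ra\le\int_\Omega\big(|\nabla V|-z_\ell\cdot\nabla V\big)\dx .
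\]
We apply Lemma \ref{lem.app} to $\hat v$. By \eqref{smooth}, for $\ell$ small we have $\mathcal R\le2\e$, $\mathcal G\le2\e$ and $\|\hat v(0)-U(0)\|_2\le\e$. Therefore
\[
\|\hat v(t)-v(t)-(\tau-t)\sigma\|_2\le5\e+(\e^2+4\e)^{1/2}.\qedhere
\]
\end{proof}

For a map $f$ from an interval to $L^2(\Omega)$ we set
\[
\cV(f)=\sup_t\|f(t)\|_2+\sup_{t_0<\dots<t_m}\sum_{i=1}^m\|f(t_i)-f(t_{i-1})\|_2 .
\]
This quantity is invariant under increasing changes of the time variable.

\begin{proposition}[Replacing a source by an initial datum]\label{prop.source}
Let $v$ solve \eqref{forced} with $\cV(f)<\infty$. For every $\e>0$ there is a solution $u$ of the TVF, with $u(0)\in L^2$ and $J(u(0))<\infty$, such that
\[
\|u(t)-v(t)\|_1\le|\Omega|^{1/2}\,\cV(f)\,(\tau-t)+\e\quad\text{on }[0,\tau],\qquad\|u(\tau)-v(\tau)\|_2\le\e .
\]
\end{proposition}
\begin{proof}
Take a partition $0=t_0<\dots<t_m=\tau$. The step function equal to $f(t_{i-1})$ on $[t_{i-1},t_i)$ can be written as $\sum_{i=1}^m\phi_i\chi_{[0,t_i)}(t)$, where $\phi_i=f(t_{i-1})-f(t_i)$ for $i<m$ and $\phi_m=f(t_{m-1})$. Thus $\sum_i\|\phi_i\|_2\le\cV(f)$. This step function converges to $f$ in $L^1(0,\tau;L^2)$ as the mesh tends to zero. We may also replace each $\phi_i$ by a nearby function in $C_c(\Omega)$ with no larger $L^2$ norm. By \eqref{contr}, these changes modify $v$ as little as we wish.

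Now apply Lemma \ref{lem.spikes} $m$ times, removing one term of the source each time. We obtain a solution $u$ without source, and functions $\sigma_i$ with $\sum_i\|\sigma_i\|_1\le|\Omega|^{1/2}\cV(f)$, such that
\[
\sup_{[0,\tau]}\Big\|u(t)-v(t)-\sum_i(t_i-t)_+\sigma_i\Big\|_2
\]
is as small as we wish. Both estimates follow.
\end{proof}

\subsection{Rescaled flow and stationary solutions}\label{sec.resc}

Under the change of variables $s=-\log(1-t)$, $y(s)=v(t)/(1-t)$, $g(s)=f(t)$, equation \eqref{forced} becomes
\begin{equation}\label{resc}
\partial_sy-y+\partial J(y)\ni g .
\end{equation}
By \eqref{contr}, the $L^2$ distance between two solutions with the same source grows at most by a factor $e^s$ in time $s$.

We need a curve of stationary solutions whose jumps do not move. We obtain it from nested spheres, compare the planar examples in \cite{BCN2}. Fix $\gamma\in C_c^\infty((1,2))$ with $\gamma\not\equiv0$ and $|\gamma'|\le1/2$, and a unit vector $e_1$. For $\theta\in[0,1]$ the spheres
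\[
\Sigma_r^\theta=\{x:|x-\theta\gamma(r)e_1|=r\},\qquad1\le r\le2,
\]
foliate $\overline B_2\setminus B_1$. By the implicit function theorem, $r$ is a smooth function of $(\theta,x)$. Define
\begin{equation}\label{W}
W_\theta=n\ \text{ in }B_1,\qquad W_\theta=\frac{n-1}r\ \text{ on }\Sigma^\theta_r,\qquad W_\theta=0\ \text{ outside }\overline B_2 .
\end{equation}
The map $\theta\mapsto W_\theta\in L^2$ is smooth and injective. We call its image $\Gamma$.

Each $W_\theta$ solves \eqref{eig}. Indeed, let $z=-x$ in $B_1$, let $z$ be the inner unit normal on each $\Sigma_r^\theta$, and let $z=-2^{n-1}x/|x|^n$ outside $B_2$. Then $z$ is Lipschitz and $|z|\le1$. The divergence of the unit normal field of a foliation is the mean curvature of its leaves, so $-\div z=W_\theta$. Thus $W_\theta\in\cD$. Every nonempty set $E=\{W_\theta>a\}$ with $a>0$ is a ball bounded by some $\Sigma^\theta_r$, so $\int_EW_\theta=P(E)$. By the coarea formula $\|W_\theta\|_2^2=J(W_\theta)$, that is, $W_\theta\in\partial J(W_\theta)$.

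In the rest of the paper $C$ denotes constants depending only on $n$ and $\gamma$.

\begin{lemma}[Stabilization]\label{lem.stab}
Let $W\in\Gamma$, let $y_0\in L^2$ with $J(y_0)<\infty$, and set $d=\|y_0-W\|_2$. There is a source $g$ on $[0,\infty)$, with $\cV(g)\le Cd$, such that the solution of \eqref{resc} starting from $y_0$ satisfies $\|y(s)-W\|_2\le Cd\,e^{-s}$.
\end{lemma}
\begin{proof}
Let
\[
\Psi_0(y)=J(y)-\la W,y\ra\ge0,\qquad\Psi(y)=\Psi_0(y)+\tfrac12\|y-W\|_2^2 .
\]
We first take $g=0$. For $p\in\partial J(y)$ we have $\la p-W,y-W\ra\ge\Psi_0(y)$, because $\la p,W\ra\le J(W)=\|W\|_2^2$. Hence
\[
\frac12\frac{\rm d}{{\rm d}s}\|y-W\|_2^2+\Psi_0(y)\le\|y-W\|_2^2 .
\]
So $\|y-W\|_2\le Cd$ on $[0,1]$, and $\Psi(y(s_1))\le Cd^2$ for some $s_1\in(0,1)$.

For $s\ge s_1$ we let $y$ follow the gradient flow of $\Psi$. This is \eqref{resc} with $g=-2(y-W)$. The functional $\Psi-\frac12\|\cdot\|_2^2$ is convex and $\Psi(W)=0$, so $\|q\|_2^2\ge2\Psi(y)$ for all $q\in\partial\Psi(y)$. Therefore
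\[
-\frac{\rm d}{{\rm d}s}\Psi(y)=\|\partial_sy\|_2^2\ge\max\Big\{2\Psi(y),\ \sqrt{2\Psi(y)}\,\|\partial_sy\|_2\Big\}.
\]
The first bound gives $\frac12\|y-W\|_2^2\le\Psi(y)\le Cd^2e^{-2s}$. The second gives
\[
\int_{s_1}^\infty\|\partial_sy\|_2\ds\le\sqrt{2\Psi(y(s_1))}\le Cd .
\]
Hence $\cV(g)\le Cd$.
\end{proof}

\begin{lemma}[Crossing the arc]\label{lem.cross}
Let $\theta\in\{0,1\}$ and $\eta>0$. Let $y_0$ satisfy $J(y_0)<\infty$ and $\|y_0-W_\theta\|_2\le\eta$. There are $\bar s\ge1$ and a source $g$ on $[0,\bar s]$, with $\cV(g)\le C\eta$, such that the solution of \eqref{resc} starting from $y_0$ satisfies
\[
\dist_{L^2}(y(s),\Gamma)\le C\eta\quad\text{on }[0,\bar s],\qquad\|y(\bar s)-W_{1-\theta}\|_2\le\eta/4 .
\]
\end{lemma}
\begin{proof}
For $L\ge1$, let $Y(s)$, $0\le s\le L$, run through $\Gamma$ from $W_\theta$ to $W_{1-\theta}$, with the parameter depending affinely on $s$. Each $Y(s)$ is stationary, so $Y$ solves \eqref{resc} with source $\partial_sY$. Moreover $\cV(\partial_sY)\le C/L$. Fix $L$ so large that this is at most $\eta$.

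Use the source of Lemma \ref{lem.stab}, with $W=W_\theta$, until $\|y-W_\theta\|_2\le\eta e^{-L}/4$. Then use the source $\partial_sY$, translated in time, for a time $L$. During this second phase $y$ stays within $\eta/4$ of $Y$. The concatenated source satisfies $\cV(g)\le C\eta$.
\end{proof}

\subsection{Non-uniqueness of the extinction profile}

\begin{theorem}[A continuum of extinction profiles]\label{thm.non}
Let $n\ge2$. There is $u_0\in L^1(\R^n)$, supported in $\overline B_3$ and arbitrarily close to $W_0$ in $L^1$, whose solution $u(t)=S_tu_0$ has the following properties, both for the Cauchy problem and for the Dirichlet problem in $B_3$. The extinction time is $T=1$. The family $\{u(t)/(T-t)\}_{0\le t<T}$ is relatively compact in $L^1$. Its set of limit points as $t\uparrow T$ is the whole arc $\Gamma=\{W_\theta:0\le\theta\le1\}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem.conf} and $L^1$ continuity, the two problems have the same solution, so we work in $\Omega=B_3$. Fix $\eta>0$ and set $\eta_k=2^{-k}\eta$. Let $\theta_k=0$ for $k$ even and $\theta_k=1$ for $k$ odd.

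\step{1}{The iteration} We construct times $t_k\uparrow1$ and solutions $u^k$ of the TVF, with $u^k(0)\in L^2$ and $J(u^k(0))<\infty$, such that
\begin{gather}
\Big\|\frac{u^k(t_k)}{1-t_k}-W_{\theta_k}\Big\|_2\le\eta_k,\label{ia}\\
\|u^{k+1}(t)-u^k(t)\|_1\le C\eta_k(1-t)\qquad\text{for }0\le t\le t_k,\label{ib}\\
\dist_{L^1}\Big(\frac{u^{k+1}(t)}{1-t},\Gamma\Big)\le C\eta_k\qquad\text{for }t_k\le t\le t_{k+1}.\label{ic}
\end{gather}
We start from $t_0=0$ and $u^0(t)=(1-t)_+W_0$.

Suppose that $t_k$ and $u^k$ satisfy \eqref{ia}. Apply Lemma \ref{lem.cross} with $\eta_k$ and $y_0=u^k(t_k)/(1-t_k)$, starting at the rescaled time $-\log(1-t_k)$. This produces $y$, $g$ and a final time $t_{k+1}$ with $1-t_{k+1}\le(1-t_k)/e$. Define
\[
v=u^k\quad\text{on }[0,t_k],\qquad v=(1-t)\,y\quad\text{on }[t_k,t_{k+1}].
\]
Then $v$ solves \eqref{forced} on $[0,t_{k+1}]$, with a source $f$ that vanishes before $t_k$ and satisfies $\cV(f)\le C\eta_k$.

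Let $u^{k+1}$ be given by Proposition \ref{prop.source} with $\tau=t_{k+1}$ and $\e=\frac14\eta_k(1-t_{k+1})$. Then
\[
\|u^{k+1}(t)-v(t)\|_1\le C\eta_k(1-t)\qquad\text{on }[0,t_{k+1}].
\]
This gives \eqref{ib}, and by Lemma \ref{lem.cross} also \eqref{ic}. At time $t_{k+1}$, the $L^2$ distance between $u^{k+1}/(1-t)$ and $W_{\theta_{k+1}}$ is at most $\eta_k/4+\eta_k/4=\eta_{k+1}$. This is \eqref{ia} for $k+1$.

\step{2}{The limit} By \eqref{ib} at $t=0$, the data $u^k(0)$ converge in $L^1$ to some $u_0$ with $\|u_0-W_0\|_1\le C\eta$. By (S2), $u^k(t)\to u(t):=S_tu_0$ in $L^1$ for every $t$. Summing \eqref{ib} we obtain
\[
\Big\|\frac{u(t)}{1-t}-\frac{u^k(t)}{1-t}\Big\|_1\le C\eta_k\qquad\text{for }0\le t\le t_k .
\]
Put $w(t)=u(t)/(1-t)$. By \eqref{ia} and \eqref{ic}, in $L^1$ we have
\[
\dist(w(t),\Gamma)\to0\ \text{ as }t\uparrow1,\qquad w(t_{2k})\to W_0,\qquad w(t_{2k+1})\to W_1 .
\]
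In particular $u(1)=0$, while $u(t_k)\ne0$ for large $k$. So the extinction time is $1$.

The map $w$ is continuous on $[0,1)$ and approaches the compact set $\Gamma$. Hence its image is relatively compact, and its limit set is a connected subset of $\Gamma$. This subset contains both endpoints of the arc, so it is the whole of $\Gamma$.
\end{proof}

\noindent\textbf{Remark.} The two theorems are consistent with each other, and with \cite{BF}. Every profile in Theorem \ref{thm.non} takes a continuum of values, which Theorem \ref{thm.main} excludes for generic bounded nonnegative data. In one dimension the construction fails twice: the functions $W_\theta$ have no counterpart, and the perimeter of a spike does not decrease with its width.

\end{document}
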